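# Semisimplicity forces a global law of the excluded middle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lávička and Přenosil proved that a logic with a local inconsistency lemma is semisimple if and only if it has a law of the excluded middle with one case for each of its negations, usually infinitely many. We prove that a single negation suffices whenever the logic has finitely many proper rules and its negations form a directed family. The same argument gives a criterion for a quasivariety to be filtral. We then treat the full Lambek calculus, whose inconsistency lemma needs parameters, and show that every semisimple variety of bounded FL-algebras is a discriminator variety. This needs neither commutativity, integrality nor associativity, and it remains true with finitely many normal operators added.

## 1. Known and new results

Signatures are countable, there are countably infinitely many variables, and logics and rules are finitary. A set of formulas is *inconsistent* if it derives every formula. "Maximal" means maximal proper. A logic is *semisimple* if every theory is an intersection of maximal theories.

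A *local inconsistency lemma* (local IL) consists of families $\Psi_n$, $n\ge1$, of finite nonempty sets of formulas $I(p_1,\dots,p_n)$ such that

$$\Gamma,\bar\varphi\ \text{ is inconsistent}\iff \Gamma\vdash I(\bar\varphi)\ \text{ for some } I\in\Psi_n .$$

It is *global* if each $\Psi_n$ has one member. We call it *directed* if for all $I,J\in\Psi_n$ there is $K\in\Psi_n$ with $I\vdash K$ and $J\vdash K$.

A logic has the *law of the excluded middle* (LEM) for a family $\mathcal I$ of sets $I(p)$ if each set $\{\varphi\}\cup I(\varphi)$ is inconsistent and

$$\Gamma,\varphi\vdash\psi\ \text{ and }\ \Gamma,I(\varphi)\vdash\psi\ \text{ for all } I\in\mathcal I\quad\Longrightarrow\quad\Gamma\vdash\psi .$$

### Previous results

Raftery [13] connected semisimplicity with classical negation for logics that already have a global IL. The main theorem of Lávička and Przenosil [12, §3.6] extends this connection. In particular, a logic with a local IL is semisimple if and only if it has the LEM for the whole family $\Psi_1$. Their theorem also covers infinitary logics and families with parameters.

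Campercholi and Raftery [3] proved that a quasivariety is relatively filtral if and only if it is relatively semisimple and has equationally definable principal relative congruences (EDPRC).

These general theorems do not derive a global property from a local one. That has been done class by class. Semisimple varieties are known to be discriminator varieties for:

- $\mathrm{FL_{ew}}$-algebras (Kowalski [10]);
- Boolean algebras with finitely many operators (Kowalski and Kracht [11]);
- bounded weak-commutative residuated lattices with an S4-like operator (Takamura [14]);
- double-Heyting algebras, and expansions of dually pseudocomplemented Heyting algebras whose congruence filters are described by a unary term (Taylor [15, 16]).

In [12, §3.7], separate calculations characterize the semisimple varieties of bounded $\mathrm{FL_e}$-algebras and of modal Heyting algebras.

### New results

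**Theorem A.** *Let $L$ be axiomatized by finitely many proper rules and any set of axioms, and let $L$ have a directed local IL $(\Psi_n)$. The following are equivalent.*

1. *$L$ is semisimple.*
2. *$L$ has the LEM for a single member of $\Psi_1$.*
3. *$L$ has a classical global IL: there are $I_n\in\Psi_n$ such that $\Gamma,\bar\varphi$ is inconsistent iff $\Gamma\vdash I_n(\bar\varphi)$, and $\Gamma,I_n(\bar\varphi)$ is inconsistent iff $\Gamma\vdash\bar\varphi$.*

*In that case $L$ also has a global deduction theorem.*

The hypotheses hold for all axiomatic extensions of $\mathrm{FL_e}$ and of the intuitionistic modal logic IK, the two families treated in [12, §3.7]. No algebraizability or particular connective is assumed. Neither the finiteness of the set of rules nor directedness can be dropped (Section 6).

A quasivariety is *Kollár* if no nontrivial member has a one-element subalgebra.

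**Theorem B.** *Let $\mathsf K$ be a relatively semisimple quasivariety of finite type that is Kollár or has a lattice reduct. The following are equivalent.*

1. *$\mathsf K$ has EDPRC, that is, $\mathsf K$ is relatively filtral.*
2. *$\mathsf K$ is relatively congruence distributive and has the relative congruence extension property.*
3. *$\mathsf K$ is relatively congruence distributive, and nontrivial subalgebras of its relatively simple members are relatively simple.*

The full Lambek calculus FL has only an IL with parameters, so Theorem A does not apply to it. We treat it in a wider setting.

A *bounded residuated algebra* is a bounded lattice with a multiplication, not necessarily associative, that has a unit $1$ and residuals:

$$xy\le z\iff y\le x\backslash z\iff x\le z/y.$$

The constants $1,\bot,\top$ belong to the signature, as in [12]. An operation is a *normal operator* if, in each argument separately, it sends finite joins to joins, joins to meets, meets to joins, or meets to meets. Empty joins and meets are included. The choice for each argument is fixed throughout the variety under consideration.

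**Theorem C.** *A variety of bounded residuated algebras, with finitely many further constants and normal operators, is semisimple if and only if it is a discriminator variety. In particular, an axiomatic extension of FL is semisimple if and only if it has the LEM for one formula in one variable.*

Here congruence extension is derived from semisimplicity, not assumed.

For $\mathrm{FL_w}$-algebras (associative, with $1=\top$ and $0=\bot$) the criterion is explicit. Put ${\sim}x=x\backslash0$ and $-x=0/x$, and define

$$t_0(x)=x,\qquad t_{n+1}(x)=\bigl(t_n(x)\wedge{\sim}{\sim}t_n(x)\wedge{-}{-}t_n(x)\bigr)^2 .$$

**Theorem D.** *A variety of $\mathrm{FL_w}$-algebras is semisimple if and only if, for some $n$, it satisfies*

$$t_n(x)\vee\bigl({\sim}t_n(x)\wedge -t_n(x)\bigr)\approx1 .$$

In the commutative case $t_n(x)=x^{2^n}$, and we recover Kowalski's theorem.

The idea of measuring the length of derivations of a common consequence, used in Section 3, comes from Baker's finite basis theorem [1]. Lemma 5.1 adapts the commutative arguments of [10, 12].

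## 2. The general theorem and preliminaries

To treat logics and quasivarieties together, fix $k\ge1$ and let a *formula* be a $k$-tuple of terms. Let $\vdash$ be a finitary, substitution-invariant consequence relation on formulas. Ordinary logics have $k=1$, and the equational consequence of a quasivariety has $k=2$. The letters $p,q,u$, possibly indexed, denote disjoint $k$-tuples of distinct variables. We write $\bar z$ for further variables, called parameters.

In an algebra $\mathbf A$, formulas take values in $A^k$. A *filter* is a subset of $A^k$ closed under all valid rules. We write $\operatorname{Fg}$ for filter generation and $\operatorname{Cn}$ for theory generation. A *model* is a pair $(\mathbf A,F)$ with $F$ a filter. It is *simple* if $F$ is maximal. For a quasivariety, the filters are the relative congruences.

Models are first-order structures and are closed under ultraproducts. The ultraproducts in Sections 3 and 5 are taken over a nonprincipal ultrafilter on $\omega$, so they are $\aleph_1$-saturated [4, Theorem 6.1.1]. Thus any countable, finitely satisfiable set of first-order conditions, in countably many unknowns, has a solution in such an ultraproduct.

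Consider the following properties.

- **(P)** There is a finite set $\Delta(p,q)$ with $\vdash\Delta(p,p)$ and $p,\Delta(p,q)\vdash q$.
- **(D)** The lattice of theories is distributive.
- **(R)** There is a finite set $R$ of valid rules such that, whenever $p\vdash\varphi$, the formula $\varphi$ can be derived from $p$ and theorems by instances of $R$.
- **(U)** There is $r\ge1$ such that every finite set of formulas follows from some $r$ formulas.
- **(H)** If $(\mathbf A,F)$ is simple, $a\notin F$ and $b\in A^k$, then $D(a,b)\subseteq F$ for some finite parameter-free set $D(p,q)$ with $p,D\vdash q$.

**Theorem 2.1.** *Suppose that $\vdash$ is semisimple and satisfies (P), (D), (R), (U) and (H). Then there is a finite set $E(p,q)$ such that, in every simple model,*

$$E(a,b)\subseteq F\iff a\notin F\ \text{ or }\ b\in F.\tag{1}$$

*Consequently $\Gamma,\varphi\vdash\psi$ if and only if $\Gamma\vdash E(\varphi,\psi)$.*

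We assume these hypotheses until the end of Section 3. The next three lemmas use standard techniques for protoalgebraic logics [5]. The first two need only (P) and semisimplicity.

**Lemma 2.2.** *Let $G$ be a filter on $\mathbf A$, and let $\bar b$ be a finite tuple from $\operatorname{Fg}(G,a)$. There are a finite set $D(p,\bar q,\bar z)$ and a tuple $\bar c$ in $A$ such that $p,D\vdash\bar q$ and $D(a,\bar b,\bar c)\subseteq G$.*

*Proof.* Take a finite derivation $e_1,\dots,e_n$ in $\mathbf A$ from $G\cup\{a\}$ that contains $\bar b$. Assign the value $e_i$ to a new tuple of variables $u_i$, and build $D$ as follows.

- If $e_i\in G$, include $u_i$. If $e_i=a$, include $\Delta(p,u_i)$.
- Suppose $e_i$ is obtained from $e_{i_1},\dots,e_{i_m}$ by a valid rule $\gamma_1,\dots,\gamma_m\vdash\varphi$. Write the rule in fresh variables, assigned as in this application. Include all $\Delta(u_{i_j},\gamma_j)$ and $\Delta(\varphi,u_i)$.
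- If $b_j=e_i$, include $\Delta(u_i,q_j)$.

The two arguments of each $\Delta$ have equal values, so all values of $D$ lie in $G$. By induction $p,D\vdash u_i$ for every $i$. Hence $p,D\vdash\bar q$. ∎

**Lemma 2.3.** *Every filter on every algebra is an intersection of maximal filters.*

*Proof.* Let $a\notin F$. By Zorn's lemma, take a filter $G\supseteq F$ maximal among those omitting $a$. Then $a\in\operatorname{Fg}(G,b)$ for all $b\notin G$. To show that $G$ is maximal, it therefore suffices to show that each $e\in A^k$ lies in $\operatorname{Fg}(G,a)$.

Choose a countable subalgebra $\mathbf B$ containing the coordinates of $a$ and $e$ and, for each $b\in B^k\setminus G$, the parameters that Lemma 2.2 supplies for $a\in\operatorname{Fg}(G,b)$. Let $h$ map the term algebra onto $\mathbf B$, with $h\alpha=a$ and $h\varepsilon=e$, and put $T=h^{-1}[G]$.

Then $\alpha\notin T$, while $T,\beta\vdash\alpha$ for every $\beta\notin T$. By semisimplicity some maximal theory contains $T$ and omits $\alpha$, and this theory must be $T$. Thus $T,\alpha\vdash\varepsilon$, and so $e\in\operatorname{Fg}(G,a)$. ∎

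Write $\operatorname{Cn}(p)\cap\operatorname{Cn}(q)$ as an increasing union of finite sets $\nabla_n$. These may contain parameters. Let $a\nabla_n b$ be the set of all values of members of $\nabla_n$ under assignments with $p\mapsto a$ and $q\mapsto b$. This set is first-order definable from $a,b$, and it is contained in $\operatorname{Fg}(a)\cap\operatorname{Fg}(b)$.

**Lemma 2.4.** *If $p,D(p,q,\bar z)\vdash q$, then $D,\nabla_n\vdash q$ for some $n$. In particular, if $M$ is a maximal filter and $a,b\notin M$, then $a\nabla_n b\not\subseteq M$ for some $n$.*

*Proof.* By (D),

$$q\in\operatorname{Cn}(q)\cap\bigl(\operatorname{Cn}(p)\vee\operatorname{Cn}(D)\bigr)\subseteq\bigl(\operatorname{Cn}(p)\cap\operatorname{Cn}(q)\bigr)\vee\operatorname{Cn}(D).$$

Finitarity gives $n$. For the second claim, apply Lemma 2.2 to $b\in\operatorname{Fg}(M,a)$ and use the first claim. ∎

## 3. Proof of Theorem 2.1

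We first remove the dependence of $n$ on $a$, $b$ and the model in Lemma 2.4.

**Lemma 3.1.** *Let $\mathbf A$ be $\aleph_1$-saturated, let $M$ be a maximal filter on $\mathbf A$, and let $d\notin M$. There is $n$ such that $d\nabla_n e\not\subseteq M$ for all $e\notin M$.*

*Proof.* Let $\bar u=(u_1,\dots,u_r)$. By (U), some $r$-tuple of formulas $\theta$ derives $q$ and $\bar u$. Substituting a variable of $q$ for any other variables, we may assume $\theta=\theta(q,\bar u)$. Put

$$\theta_i=\theta(q_0,\theta(q_1,\dots,\theta(q_i,\bar u)\dots)),$$

so that $\theta_i\vdash q_i$.

Enumerate as $D_0,D_1,\dots$ all finite sets $D(p,\bar u,\bar z)$ with $p,D\vdash\bar u$. Then $p,D_i(p,\theta_i,\bar z)\vdash q_i$. Apply Lemma 2.4 to this consequence, with $q_i$ in the role of $q$, and call the resulting number $n_i$.

If the lemma fails, choose $e_i\notin M$ with $d\nabla_{n_i}e_i\subseteq M$ for each $i$. The equations $\bar c_i=\theta(e_i,\bar c_{i+1})$, $i\in\omega$, are finitely satisfiable, so they have a solution in $\mathbf A$. Since $\operatorname{Fg}(M,d)=A^k$, Lemma 2.2 gives $i$ and $\bar b$ with $D_i(d,\bar c_0,\bar b)\subseteq M$. But $\bar c_0=\theta_i(e_0,\dots,e_i,\bar c_{i+1})$. The choice of $n_i$ now gives $e_i\in M$, a contradiction. ∎

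In a model $(\mathbf A,F)$, put $C_0(a)=F\cup\{a\}$. Obtain $C_{i+1}(a)$ by adding to $C_i(a)$ the conclusions of all instances of rules of $R$ whose premises lie in $C_i(a)$. Then $C_i(a)\subseteq\operatorname{Fg}(F,a)$, and

$$b\in C_i(a)\ \Longrightarrow\ C_j(b)\subseteq C_{i+j}(a).\tag{2}$$

Since $R$ is finite, the relation $b\in C_i(a)$ is first-order for each fixed $i$. By (R), for each $n$ there is a number $\ell(n)$ such that, in every model,

$$a\nabla_n b\subseteq C_{\ell(n)}(a)\cap C_{\ell(n)}(b).\tag{3}$$

For $a,b\notin F$ in a simple model, define

$$\rho(a,b)=\min\{\,i+j : C_i(a)\cap C_j(b)\not\subseteq F\,\}.$$

This is finite by Lemma 2.4 and (3).

**Lemma 3.2.** *There is a common bound on $\rho$ for all simple models.*

*Proof.* Suppose not. For each $m$ choose a simple model $(\mathbf A_m,F_m)$, elements $a_m,b_m\notin F_m$, and

$$d_m\in\bigl(C_{i_m}(a_m)\cap C_{j_m}(b_m)\bigr)\setminus F_m,\qquad i_m+j_m=\rho(a_m,b_m)\ge2m .$$

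By symmetry we may assume $i_m\ge m$.

Let $(\mathbf A,F)$ be the ultraproduct and let $d=[d_m]$, so that $d\notin F$. By Lemma 2.3, take a maximal filter $M\supseteq F$ omitting $d$. Let $n$ be given by Lemma 3.1.

For $s\in\omega$, let $X_s\subseteq A^k$ be the ultraproduct of the sets $C_{i_m-s}(a_m)$, which are defined for $m\ge s$. Since $R$ is finite, Łoś's theorem shows that each element of $X_s$ either lies in $X_{s+1}$ or follows from elements of $X_{s+1}$ by one rule of $R$. Hence $d\in X_0\subseteq\operatorname{Fg}(X_s)$. Therefore $X_s\not\subseteq M$ for every $s$.

Take $s=2\ell(n)+1$ and $e=[e_m]\in X_s\setminus M$. Then $d\nabla_n e$ is not contained in $M$, so it is not contained in $F$. By Łoś's theorem there is $m\ge s$ for which $e_m\in C_{i_m-s}(a_m)$ and some $d'\in d_m\nabla_n e_m$ lies outside $F_m$. By (2) and (3),

$$d'\in C_{i_m-s+\ell(n)}(a_m)\cap C_{j_m+\ell(n)}(b_m).$$

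The two indices sum to $i_m+j_m-1$, contradicting the minimality of $i_m+j_m$. ∎

**Lemma 3.3.** *There is $N$ such that $a\nabla_N b\not\subseteq F$ whenever $(\mathbf A,F)$ is simple and $a,b\notin F$.*

*Proof.* Otherwise choose simple models with $a_m,b_m\notin F_m$ and $a_m\nabla_m b_m\subseteq F_m$. In their ultraproduct, $a\nabla_n b\subseteq F$ for all $n$.

Let $K$ be the bound from Lemma 3.2. By Łoś's theorem there is $d\in(C_K(a)\cap C_K(b))\setminus F$. A maximal filter containing $F$ and omitting $d$ omits both $a$ and $b$. This contradicts Lemma 2.4. ∎

*Proof of Theorem 2.1.* Enumerate as $D_0=\{q\},D_1,D_2,\dots$ the finite parameter-free sets $D(p,q)$ with $p,D\vdash q$. We claim that there is $m$ with the following property:

(∗) In every simple model, if $a\notin F$ and $b\in A^k$, then $D_i(a,b)\subseteq F$ for some $i\le m$.

Otherwise, an ultraproduct $(\mathbf A,F)$ of counterexamples contains $a\notin F$ and $b$ with $D_i(a,b)\not\subseteq F$ for all $i$. Put $e_0=a$ and choose $e_{i+1}\in D_i(a,b)\setminus F$. Consider the conditions

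$$d_i\notin F,\qquad d_i\in e_i\nabla_N d_{i+1}\qquad(i\in\omega).$$

The conclusion of Lemma 3.3 is first-order, so it holds in $(\mathbf A,F)$. Any finitely many of the conditions can therefore be met: put $d_j=e_j$ for a large $j$, and choose $d_{j-1},\dots,d_0$ in turn. By saturation all of them can be met.

Now $d_0\notin F$, and $d_0\in\operatorname{Fg}(e_i)$ for every $i$. A maximal filter $M\supseteq F$ omitting $d_0$ omits every $e_i$. The simple model $(\mathbf A,M)$ then violates (H). This proves (∗).

By (D),

$$q\in\bigcap_{i\le m}\bigl(\operatorname{Cn}(p)\vee\operatorname{Cn}(D_i)\bigr)=\operatorname{Cn}(p)\vee\bigcap_{i\le m}\operatorname{Cn}(D_i).$$

So there is a finite set $E$ with $p,E\vdash q$ and $D_i\vdash E$ for all $i\le m$. Substituting a variable of $p$ for any parameters, we may assume $E=E(p,q)$.

The forward direction of (1) follows from $p,E\vdash q$. The converse follows from (∗) and $D_0=\{q\}$.

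Finally, by semisimplicity, $\Gamma,\varphi\vdash\psi$ holds if and only if every maximal theory containing $\Gamma$ omits $\varphi$ or contains $\psi$. By (1), this is equivalent to $\Gamma\vdash E(\varphi,\psi)$. ∎

## 4. Proofs of Theorems A and B

*Proof of Theorem A.* Assume that $L$ is semisimple. Regard the members of the families $\Psi_n$ as lists. By the IL, a maximal theory omits $\varphi$ if and only if it contains $I(\varphi)$ for some $I\in\Psi_1$. We check the hypotheses of Theorem 2.1.

**(R)** holds by assumption.

**(U).** Fix $I_0\in\Psi_1$. The finite set $\Theta(p)=\{p\}\cup I_0(p)$ is inconsistent, so it derives every formula.

**(P).** For each $I\in\Psi_1$, the IL gives $J_I\in\Psi_{1+|I|}$ with $\vdash J_I(p,I(p))$. Put $\Delta(p,q)=\bigcup_I J_I(p,I(q))$, so that $\vdash\Delta(p,p)$. A maximal theory containing $p$ and $\Delta(p,q)$ contains no $I(q)$, so it contains $q$. Hence $p,\Delta\vdash q$, and a finite subset of $\Delta$ suffices.

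**(D).** Let $M$ be a maximal theory and let $\varphi,\psi\notin M$. Choose $I,J\in\Psi_1$ with $I(\varphi),J(\psi)\subseteq M$, and list these formulas as $\bar\chi$. Both $\varphi,\bar\chi$ and $\psi,\bar\chi$ are inconsistent. By the IL and directedness, some member $K$ of the IL family satisfies $\varphi\vdash K(\bar\chi)$ and $\psi\vdash K(\bar\chi)$. As $\bar\chi\subseteq M$, we have $K(\bar\chi)\not\subseteq M$.

Thus, if $M$ contains the intersection of two theories, it contains one of them. By semisimplicity, $T\mapsto\{M\text{ maximal}:T\not\subseteq M\}$ is a lattice embedding into a power set.

**(H).** Let $(\mathbf A,F)$ be simple and let $a\notin F$. Apply Lemma 2.2 with $\bar b=\Theta(a)$. The resulting set $D(p,\Theta(p),\bar z)$ is inconsistent with $p$, so it derives $I(p)$ for some $I\in\Psi_1$. Hence $I(a)\subseteq F$. Since $p,I(p)\vdash q$, this proves (H).

Theorem 2.1 now gives $E$ and the global deduction theorem. Put $S(p)=\bigcup_{\vartheta\in\Theta(p)}E(p,\vartheta)$. Then $p,S(p)$ is inconsistent, and every maximal theory omitting $\varphi$ contains $S(\varphi)$. By the IL and directedness, there is $I_n\in\Psi_n$ with $S(p_i)\vdash I_n(p_1,\dots,p_n)$ for all $i\le n$. Hence, for every maximal theory $M$,

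$$I_n(\bar\varphi)\subseteq M\iff\bar\varphi\not\subseteq M .$$

Since maximal theories determine consequence, statements 2 and 3 follow.

Conversely, assume statement 2 or 3, and let $I\in\Psi_1$ be the set it provides. If $\Gamma\nvdash\varphi$, then $\Gamma,I(\varphi)$ is consistent. (Under statement 2, use the LEM with $\psi=\varphi$.) Since there is a finite inconsistent set, Zorn's lemma extends $\Gamma,I(\varphi)$ to a maximal theory. This theory omits $\varphi$, so $L$ is semisimple. ∎

*Proof of Theorem B.* It is standard that EDPRC implies relative congruence distributivity and relative congruence extension (see [3, 5]). So 1 implies 2, and clearly 2 implies 3.

Assume 3 and consider the equational consequence of $\mathsf K$. It is semisimple and satisfies (D). We check the remaining hypotheses.

**(P).** For $p=(x,y)$ and $q=(x',y')$, take $\Delta=\{x\approx x',\,y\approx y'\}$.

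**(R).** Let $R$ consist of symmetry, transitivity and the compatibility rules for the finitely many operations. Suppose $x\approx y\vdash s\approx t$, and obtain $s',t'$ by replacing $y$ with $x$. Then $s'\approx t'$ is a theorem. The equations $s\approx s'$ and $t'\approx t$ are $R$-derivable from $x\approx y$ and instances of reflexivity. Transitivity gives $s\approx t$.

**(U).** If $\mathsf K$ is Kollár, the finitely many equations $f(x,\dots,x)\approx x$, for $f$ a basic operation or constant, imply every equation. If $\mathsf K$ has a lattice reduct, all equations among terms $s_1,\dots,s_n$ follow from $\bigwedge s_i\approx\bigvee s_i$.

**(H).** Given a simple model $(\mathbf A,F)$, a pair $a\notin F$ and a pair $b$, let $\mathbf B$ be generated by their four coordinates. By assumption $(\mathbf B,F\cap B^2)$ is simple. Apply Lemma 2.2 in $\mathbf B$, and replace the parameters by terms in the four generators.

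By Theorem 2.1 and relative semisimplicity, $E(a,b)$ holds in $\mathbf A\in\mathsf K$ if and only if every maximal relative congruence containing $a$ contains $b$. This says that $b$ lies in the relative congruence generated by $a$, which is EDPRC. ∎

## 5. Residuated algebras

A *discriminator variety* has a term $\sigma(x,y,v,w)$ which, on each subdirectly irreducible member, equals $v$ if $x=y$ and $w$ otherwise. Such a variety is semisimple, and its simple members are closed under ultraproducts and nontrivial subalgebras. We use the following theorem [2, 7]: *a variety is a discriminator variety if and only if it is semisimple, is congruence permutable, and has equationally definable principal congruences.*

Let $\mathsf V$ be a semisimple variety as in Theorem C. It is congruence distributive because it has a lattice reduct. It is congruence permutable because

$$(1\wedge x/y)\,z\ \vee\ (1\wedge z/y)\,x$$

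is a Mal'cev term. To apply Theorem B, we must prove congruence extension.

**Lemma 5.1.** *There is a unary term $N$ such that $\mathsf V$ satisfies $N(1)=\bot$, and $x\vee N(x)=1$ for all $x\le1$.*

*Proof.* Let $\mathcal N$ be the set of unary terms $N$ that, throughout $\mathsf V$, are antitone and satisfy $N(x)\le1$ and $N(1)=\bot$. This set is countable, contains $\bot$ and is closed under joins. Choose a cofinal sequence $N_0\le N_1\le\cdots$ in it.

Suppose that no $N_m$ works. Choose $\mathbf A_m\in\mathsf V$ and $b_m\le1$ in $\mathbf A_m$ with $a_m:=b_m\vee N_m(b_m)<1$. For $i\le m$,

$$N_i(a_m)\le N_i(b_m)\le N_m(b_m)\le a_m .$$

In the ultraproduct we obtain an element $a$ with

$$a<1,\qquad N(a)\le a\ \text{ for all }N\in\mathcal N.\tag{4}$$

The subalgebra generated by $a$ has a simple quotient that separates $a$ from $1$. So we may assume that (4) holds in a simple algebra $\mathbf S$ generated by $a$.

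In the free algebra of $\mathsf V$ on $x$, let $\kappa$ be the kernel of the map onto $\mathbf S$ sending $x$ to $a$. Let $\lambda$ be the congruence generated by $(x,1)$. Since $\kappa$ is maximal and omits $(x,1)$, permutability shows that $\lambda\circ\kappa$ is total. Hence there is a term $s(x)$ with $\bot\mathrel\lambda s\mathrel\kappa1$. Thus $s(1)=\bot$ throughout $\mathsf V$, and $s(a)=1$ in $\mathbf S$.

Every basic operation is monotone or antitone in each argument. Separating positive from negative occurrences of $x$, write $s(x)=s'(x,x)$ with $s'$ monotone in its first argument and antitone in its second. Then $N(x):=1\wedge s'(1,x)$ belongs to $\mathcal N$. Since $a\le1$,

$$N(a)\ge1\wedge s'(a,a)=1 .$$

This contradicts (4). ∎

**Lemma 5.2.** *$\mathsf V$ has the congruence extension property.*

*Proof.* Let $\mathbf B\le\mathbf A\in\mathsf V$, and let $\equiv$ be a congruence of $\mathbf B$. For $x,y\in A$, the following are equivalent:

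- (i) $gx\le y$ for some $g\in B$ with $g\le1$ and $g\equiv1$;
- (ii) $x\wedge u\le y$ for some $u\in B$ with $u\equiv\top$;
- (iii) $x\le y\vee v$ for some $v\in B$ with $v\equiv\bot$.

Assume (i), and put $h=N(g)$ with $N$ from Lemma 5.1. Then $h\in B$, $h\equiv\bot$ and $g\vee h=1$. Take $u=h\backslash\bot\equiv\top$ and $v=h\top\equiv\bot$. Then

$$x\wedge u=g(x\wedge u)\vee h(x\wedge u)\le gx\le y,\qquad x=gx\vee hx\le y\vee v .$$

This proves (ii) and (iii). Given (ii), take $g=1\wedge(u/\top)\equiv 1$; then $gx\le x\wedge u\le y$. Given (iii), take $g=1\wedge(\bot/v)\equiv 1$; then $gx\le gy\vee gv\le y$.

Write $x\preceq y$ for these equivalent conditions. By (ii), $\preceq$ is a preorder compatible with $\wedge$. By (iii), it is compatible with $\vee$.

All other nonconstant basic operations, including $\cdot$, $\backslash$ and $/$, are normal operators. Let $f$ be obtained from one of them by fixing all but one argument in $A$. Replacing each fixed argument by $\bot$ or $\top$, according to its polarity, gives unary *terms* $f^-$ and $f^+$ of the same kind as $f$, with $f^-\le f\le f^+$. Let $x\preceq y$, with witnesses $u$ and $v$. There are four cases.

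| $f$ sends | inequality in $\mathbf A$ | witness in $\mathbf B$ |
|---|---|---|
| joins to joins | $f(x)\le f(y)\vee f^+(v)$ | $f^+(v)\equiv\bot$ |
| meets to meets | $f(x)\wedge f^-(u)\le f(y)$ | $f^-(u)\equiv\top$ |
| joins to meets | $f(y)\wedge f^-(v)\le f(x)$ | $f^-(v)\equiv\top$ |
| meets to joins | $f(y)\le f(x)\vee f^+(u)$ | $f^+(u)\equiv\bot$ |

So $f$ preserves or reverses $\preceq$. Hence ${\preceq}\cap{\succeq}$ is a congruence of $\mathbf A$.

It remains to compute its restriction to $B$. Let $x,y\in B$. If $x\preceq y$, then (ii) shows that $x\le y$ in $\mathbf B/{\equiv}$. If $x\equiv y$, then $g=1\wedge(y/x)$ witnesses (i). The restriction is therefore $\equiv$. ∎

*Proof of Theorem C.* By Lemma 5.2 and Theorem B, a semisimple $\mathsf V$ has equationally definable principal congruences. Being congruence permutable, it is a discriminator variety. The converse was noted above.

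Now let $L$ be an axiomatic extension of FL and let $\mathsf V$ be its variety. By algebraization [8], the lattice of theories of $L$ is isomorphic to the congruence lattice of the countably generated free algebra of $\mathsf V$. If $L$ is semisimple, Lemma 2.3 with $k=2$ shows that $\mathsf V$ is semisimple. So $\mathsf V$ has a term $\sigma$ as above. Put

$$\nu(p)=\sigma(1\wedge p,\,1,\,\bot,\,1).$$

Every maximal theory has the form $\{\varphi:1\le h\varphi\}$ for a homomorphism $h$ onto a simple algebra. It therefore contains exactly one of $\varphi$ and $\nu(\varphi)$. By semisimplicity, $L$ has the LEM for $\nu$. The converse is proved as in Theorem A. ∎

*Proof of Theorem D.* Suppose that the identity holds, and let $a<1$ in a subdirectly irreducible member. Put $e=t_n(a)$ and $f={\sim}e\wedge-e$. Then $e\vee f=1$ and $ef=fe=0$, so $e$ and $f$ are idempotent. For any $y$, integrality gives $eyf=fye=0$. Hence $ey=eye=ye$, and likewise $fy=yf$.

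Thus ${\uparrow}e$ and ${\uparrow}f$ are congruence filters [8], and their intersection is $\{1\}$. Since $e\le a<1$, subdirect irreducibility gives $f=1$, so $t_n(a)=0$. As $t_n(1)=1$, every nontrivial congruence identifies $0$ and $1$. The algebra is simple.

Conversely, let the variety be semisimple. It suffices to find $n$ such that $t_n(a)=0$ for all $a<1$ in all simple members. Suppose there is none. The sequence $t_n(x)$ is decreasing, so by Theorem C an ultraproduct gives a simple algebra $\mathbf A$ with an element $a<1$ such that $t_n(a)\neq0$ for all $n$.

The set $G=\{y:y\ge t_n(a)\text{ for some }n\}$ omits $0$. It is an upset closed under products, meets, ${\sim}{\sim}$ and ${-}{-}$. If $gy=0$, then $y\le{\sim}g$, so $y\cdot{\sim}{\sim}g=0$. Together with the symmetric argument, this gives

$$J:=\{y:gy=0\text{ for some }g\in G\}=\{y:yg=0\text{ for some }g\in G\}.$$

The set $J$ is a downset closed under joins and disjoint from $G$. Products and meets with an argument in $J$ lie in $J$. For residuals we have:

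- If $y\in G$, then $x\backslash y\in G$, since $x\backslash y\ge y$.
- If $x\in J$, then $xg=0$ for some $g\in G$, so $x\backslash y\in G$.
- If $x\in G$ and $gy=0$ with $g\in G$, then $(gx)(x\backslash y)=0$, so $x\backslash y\in J$.

The other residual is symmetric. Hence $G\cup J$ is a subalgebra, and $G\mapsto1$, $J\mapsto0$ is a homomorphism onto the two-element algebra. It identifies $a$ with $1$, so this subalgebra of $\mathbf A$ is not simple. This is impossible in a discriminator variety. ∎

## 6. The hypotheses are needed

We use Jónsson's lemma [9]: if a class generates a congruence distributive variety, then every subdirectly irreducible member is a quotient of a subalgebra of an ultraproduct of members of the class. Note also that under EDPRC the relatively simple algebras are closed under ultraproducts and nontrivial subalgebras.

**Example 6.1 (finiteness in Theorems A, B and C).** For $m\le\omega$, let $\mathbf A_m$ be the four-element Boolean algebra with operators $\Box_n$, $n\in\omega$. For $n<m$, $\Box_n$ is the identity. For $n\ge m$, it fixes $1$ and sends all other elements to $0$.

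Up to isomorphism this class is closed under ultraproducts. So the subdirectly irreducible members of the variety it generates are $\mathbf 2$ and the $\mathbf A_m$ with $m<\omega$. All their subalgebras are simple. But their ultraproduct $\mathbf A_\omega$ is not simple, so EDPRC fails.

The corresponding global modal logic is semisimple and has the directed local IL given by the formulas $\neg\Box_n(p_1\wedge\dots\wedge p_j)$. The LEM for $\neg\Box_np$ alone would prove $\Box_{n+1}p\vee\Box_{n+1}\neg\Box_np$. This formula fails at an atom of $\mathbf A_{n+1}$.

**Example 6.2 (directedness in Theorem A).** Use the language of vector spaces over $\mathbb F_3$ with an extra constant $c$. Read formulas as linear combinations of $c$ and the variables. Let $\Gamma\vdash\varphi$ mean that the span of $\Gamma$ contains $\varphi$ or $c$. This logic is axiomatized by the identically zero formulas and the rules

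$$p,q\vdash p+q,\qquad p,\,q-p\vdash q,\qquad c\vdash p.$$

It has the local IL given by the formulas $c+\sum m_ip_i$. Its maximal theories are the hyperplanes omitting $c$. It is semisimple, since any two nonzero vectors lie outside a common hyperplane. For each $m\in\mathbb F_3$, some maximal theory omits both $p$ and $c+mp$. So no single member of the family gives the LEM.

**Example 6.3 ("Kollár or a lattice reduct" in Theorem B).** On $S=\mathbb Z\cup\{o\}$ take successor and predecessor, both fixing $o$. Add the majority operation $\mu$ that returns $o$ on three distinct arguments. The variety generated is congruence distributive.

A nontrivial subalgebra of an ultrapower consists of $o$ and some copies of $\mathbb Z$. A congruence identifying distinct $x,y$ identifies $x=\mu(x,x,o)$ with $\mu(x,y,o)=o$. It follows that the congruences are exactly the collapses of sets of copies of $\mathbb Z$ to $o$.

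Thus $\mathbf S$ is the only subdirectly irreducible member. It is simple and has no proper nontrivial subalgebra, so condition 3 holds. But its proper ultrapowers are not simple, so EDPRC fails.

**Example 6.4 (subalgebras in Theorem B, and $\bot$ in Theorem C).** Place one copy of the lattice of subsets of $\{1,2\}$ above another. Write $X^+$ for upper elements and $X^-$ for lower ones, and define

$$X^+Y^+=(X\cap Y)^+,\quad X^+Y^-=(X\cap Y)^-,\quad X^-Y^+=X^-,\quad X^-Y^-=\varnothing^- .$$

This multiplication is associative, preserves all joins in each argument, and has the top element as unit. We obtain an eight-element integral residuated lattice $\mathbf A$, which we consider without a constant for its least element $0=\varnothing^-$.

A subalgebra meeting the lower layer contains $0$, as the square of any lower element. For an upper element $a=X^+<1$, we have ${\sim}a=(\{1,2\}\setminus X)^-\ne0$, so ${\sim}{\sim}a$ is a lower element. Hence $t_1(a)=0$ for every $a<1$, and all these subalgebras are simple.

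The remaining subalgebras lie in the upper layer and are generalized Boolean algebras. By Jónsson's lemma, $\mathbf A$ generates a semisimple variety. The upper layer is a non-simple subalgebra of the simple algebra $\mathbf A$. So this variety lacks EDPRC and is not a discriminator variety.

## References

1. K. A. Baker, Finite equational bases for finite algebras in a congruence-distributive equational class, *Adv. Math.* 24 (1977), 207–243.
2. W. J. Blok, P. Köhler, D. Pigozzi, On the structure of varieties with equationally definable principal congruences II, *Algebra Universalis* 18 (1984), 334–379.
3. M. A. Campercholi, J. G. Raftery, Relative congruence formulas and decompositions in quasivarieties, *Algebra Universalis* 78 (2017), 407–425.
4. C. C. Chang, H. J. Keisler, *Model Theory*, 3rd ed., North-Holland, 1990.
5. J. Czelakowski, *Protoalgebraic Logics*, Kluwer, 2001.
6. J. M. Font, *Abstract Algebraic Logic: An Introductory Textbook*, College Publications, 2016 (general background).
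7. E. Fried, E. W. Kiss, Connections between congruence-lattices and polynomial properties, *Algebra Universalis* 17 (1983), 227–262.
8. N. Galatos, P. Jipsen, T. Kowalski, H. Ono, *Residuated Lattices: An Algebraic Glimpse at Substructural Logics*, Elsevier, 2007.
9. B. Jónsson, Algebras whose congruence lattices are distributive, *Math. Scand.* 21 (1967), 110–121.
10. T. Kowalski, Semisimplicity, EDPC and discriminator varieties of residuated lattices, *Studia Logica* 77 (2004), 255–265.
11. T. Kowalski, M. Kracht, Semisimple varieties of modal algebras, *Studia Logica* 83 (2006), 351–363.
12. T. Lávička, A. Přenosil, Semisimplicity, Glivenko theorems, and the excluded middle, arXiv:2101.03528.
13. J. G. Raftery, Inconsistency lemmas in algebraic logic, *Math. Log. Quart.* 59 (2013), 393–406.
14. H. Takamura, Semisimplicity, EDPC and discriminator varieties of bounded weak-commutative residuated lattices with an S4-like modal operator, *Studia Logica* 100 (2012), 1137–1148.
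15. C. J. Taylor, Discriminator varieties of double-Heyting algebras, *Rep. Math. Logic* 51 (2016), 3–14.
16. C. J. Taylor, Expansions of dually pseudocomplemented Heyting algebras, *Studia Logica* 105 (2017), 817–841.
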